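\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\bM}{\mathbf M}
\newcommand{\ba}{\mathbf a}
\newcommand{\1}{\mathbf 1}
\newcommand{\tn}{|\!|\!|}
\newcommand{\TV}{\mathrm{TV}}

\title[Ergodicity of the harmonic $\Phi^4_3$ model]{Ergodicity and synchronization for the
parabolic $\Phi^4_3$ model with harmonic potential at every coupling}
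\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dynamical $\Phi^4_3$ model with harmonic potential on $\R^3$ has a unique
invariant measure for every coupling constant $\la>0$. This removes the smallness assumption of
Deya, Fukuizumi and Thomann. The measure has full support and is equivalent to all transition
probabilities. Uniformly in the initial condition, laws converge exponentially fast in total
variation, and solutions driven by the same noise merge exponentially fast in $L^\infty$. The two
optimal rates coincide, and their common value tends to the ground state energy $3$ as $\la\to0$.
The argument combines a coupling by change of measure with a spatial decay estimate for the
linearized dynamics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}

This article is concerned with the long-time behaviour of the renormalized equation
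\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_tX+HX=-\la X^3+\infty\cdot X+\xi,\qquad t>0,\quad x\in\R^3,\\
&X_0=u,
\end{aligned}
\right.
\end{equation}
where $H=-\Delta+|x|^2$, $\la>0$ and $\xi$ is a space-time white noise. It is the real,
dissipative version of the stochastic Gross--Pitaevskii equation, which describes a trapped
Bose--Einstein condensate at positive temperature (see \cite{dBDF} for dimension one). Its solutions
are distributions, and giving it a meaning requires the methods of \cite{Hai,GIP}.

Deya, Fukuizumi and Thomann constructed local solutions in \cite{DFT1}. In \cite{DFT2} they proved
that solutions are global and come down from infinity, that invariant measures exist, and that none
of them is Gaussian. They obtained uniqueness \emph{for small $\la$}, with exponential convergence
for Lipschitz observables at the rate $3-\log20\approx0.004$
\cite[Theorem 1.1$(iv)$ and Section 6.4]{DFT2}. Their proof contracts pairs of solutions by treating
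the nonlinearity as a perturbation, and the case of a general coupling is left open
\cite[Remark 1.6]{DFT2}.

Let us recall what is known when $H$ is replaced by a Laplacian. On the torus, exponential
ergodicity holds at every coupling. It follows from the a priori bound of Mourrat--Weber \cite{MW},
the strong Feller property of Hairer--Mattingly \cite{HM} and the support theorem of
Hairer--Sch\"onbauer \cite{HS}. Gess--Tsatsoulis \cite{GT} deduced uniform synchronization by noise,
building on the order methods of Butkovsky--Scheutzow \cite{BS}. On closed manifolds, Bailleul
\cite{Bai} proved uniqueness and a Harnack-type inequality through a coupling by change of measure.
On $\R^3$ without confinement, Duch, Hairer, Yi and Zhao \cite{DHYZ} proved uniqueness at small
coupling, and uniqueness is expected to fail at low temperature. None of these results applies to
\eqref{eq:main}, where the space is not compact and the counterterm depends on $x$.

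We show that the harmonic trap rules out phase coexistence at every coupling, and we characterize
the speed of relaxation. The works closest to our method are \cite{Bai} and \cite{GT}. The proof has
four ingredients.

\smallskip\noindent
$(i)$ Girsanov's theorem requires a drift in $L^2(\R^3)$. The bounds of \cite{DFT2} place the
difference of two solutions in a harmonic Besov space of regularity below $\frac34$, whereas the
embedding into $L^2$ requires regularity $\frac32$. We obtain the missing decay by commuting the
linearized equation twice with multiplication by $x$.

\smallskip\noindent
$(ii)$ We couple two solutions by a change of measure, a technique which comes from \cite{ATW} and
was applied to $\Phi^4_3$ in \cite{Bai}. Our drift differs from that of \cite{Bai}. It is a time
cut-off of the solution of a linear equation, in the spirit of Thalmaier's form of the Bismut formula
\cite{Tha}, and it needs no global bound for the controlled dynamics. The resulting Harnack
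inequality also gives full support, without a support theorem.

\smallskip\noindent
$(iii)$ As in \cite{BS,GT}, we enclose all solutions between two extremal ones. We then use
parabolic smoothing to pass to $L^\infty$ with no loss in the exponential rate.

\smallskip\noindent
$(iv)$ To bound the rate from above, we propagate a pointwise lower bound on the difference of two
ordered solutions.

\smallskip
Fix $\eps>0$ small enough. Let $\cb^\beta=\cb^\beta_{\infty,\infty}(\R^3)$ be the harmonic Besov
spaces (see Section \ref{sec:besov}), and let $\ce$ be the closure of the Schwartz space in
$\cb^{-\frac12-\eps}$. We write $X^u$ for the solution of \eqref{eq:main} constructed in
\cite{DFT2}, $(P_t)$ for its semigroup on $\ce$, and
$\|\mu-\nu\|_\TV=\sup_A|\mu(A)-\nu(A)|$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
For every $\la>0$, the following assertions hold.

\smallskip\noindent
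$(i)$ The semigroup $(P_t)$ has exactly one invariant probability measure $\rho$, and $\rho$ charges
every non-empty open subset of $\ce$. For all $t>0$ and $u\in\ce$, the measure $P_t(u,\cdot)$ is
equivalent to $\rho$, and it depends continuously on $u$ in total variation.

\smallskip\noindent
$(ii)$ There exists $\ga(\la)\in(0,\infty)$ such that
\[
\lim_{t\to\infty}\frac1t\log\sup_{u\in\ce}\|P_t(u,\cdot)-\rho\|_\TV=-\ga(\la).
\]
Moreover, for every $\ga'<\ga(\la)$, the relative entropy of $P_t(u,\cdot)$ with respect to $\rho$
is at most $C_{\la,\ga'}e^{-\ga't}$ for all $t\ge1$ and $u\in\ce$.

\smallskip\noindent
$(iii)$ Solutions driven by the same noise synchronize at the same rate:
\[
\lim_{t\to\infty}\frac1t\log\E\Big[\sup_{u,v\in\ce}\|X^u_t-X^v_t\|_{L^\infty}\Big]=-\ga(\la),
\]
and almost surely
$\limsup_{t\to\infty}\frac1t\log\sup_{u,v\in\ce}\|X^u_t-X^v_t\|_{L^\infty}\le-\ga(\la)$.

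\smallskip\noindent
$(iv)$ There exist $C,K>0$, independent of $\la$, such that
\[
\exp\big(-C(1+\la)^K\big)\le\ga(\la)\le C(1+\la)^K.
\]
Furthermore, $\lim_{\la\to0}\ga(\la)=3$, the lowest eigenvalue of $H$.
\end{theorem}

\begin{remark}
We use $\ce$ because it is separable, and this causes no loss. The space $\ce$ contains
$\cb^\beta$ for every $\beta>-\frac12-\eps$, and $\eps$ is any small number. Solutions starting in
$\cb^{-\frac12-\eps}$ lie in $\ce$ at positive times, so every invariant measure on that larger
space is carried by $\ce$. Thus Theorem \ref{thm:main} extends \cite[Theorem 1.1$(iv)$]{DFT2} to all
$\la>0$ and to all bounded Borel observables. By \cite[Theorem 5.4]{DFT2}, $\rho$ is not Gaussian.
\end{remark}

\begin{remark}
To our knowledge, the equality of the optimal rates in $(ii)$ and $(iii)$ has not been recorded for
$\Phi^4_3$, even on the torus. We do not determine the order of $\ga(\la)$ as $\la\to\infty$, and we
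do not prove that $\rho$ is reversible.
\end{remark}

By scaling, the result can also be read in terms of the trap frequency. For $\alpha>0$, set
$H_\alpha=-\Delta+\alpha^2|x|^2$ and $\mathcal S_\alpha f=\alpha^{\frac14}f(\alpha^{\frac12}\cdot)$.
The next statement removes the assumption of strong confinement from \cite[Theorem 1.5]{DFT2}.

\begin{corollary}\label{cor:alpha}
For every $\alpha>0$, consider equation \eqref{eq:main} with $H_\alpha$ in place of $H$ and with
unit coupling, renormalized as in \cite[Section 6.5]{DFT2}. Then items $(i)$--$(iii)$ of Theorem
\ref{thm:main} hold on $\mathcal S_\alpha\ce$, with rate $\alpha\ga(\alpha^{-\frac12})$. This rate is
asymptotic to $3\alpha$ as $\alpha\to\infty$.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:setting} states the results of \cite{DFT2} on which we rely. Its uniqueness theorem
is not among them. Section \ref{sec:linear} contains the linear estimates. The coupling is built in
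Section \ref{sec:coupling}, where we deduce uniqueness and mixing. Synchronization is proved in
Section \ref{sec:sync}, and the bounds on $\ga(\la)$ in Section \ref{sec:rate}. The functional
inequalities we need are collected in the appendix.

\section{Setting and known controls}\label{sec:setting}

\subsection{Harmonic Besov spaces}\label{sec:besov}
Let $(\delta_j)_{j\ge0}$ be the dyadic blocks of $\sqrt H$, as in \cite[Section 2.1]{DFT2}. The norm
of $\cb^\beta$ is $\|f\|_\beta=\sup_j2^{j\beta}\|\delta_jf\|_{L^\infty}$, and we write
$\|\cdot\|_\ce=\|\cdot\|_{-\frac12-\eps}$. Products are split as
$fg=f\prec g+f\circ g+f\succ g$ with the paraproducts of \cite{DFT1}. Throughout,
\[
\eps\le\tfrac1{100},\qquad\si:=\tfrac12+2\eps,\qquad\varphi(x):=e^{-|x|^2/2}.
\]
The kernel of $e^{-tH}$ is given by Mehler's formula
\begin{equation}\label{mehler}
K_t(x,y)=(2\pi\sinh2t)^{-\frac32}
\exp\Big(-\frac{|x-y|^2}{4\tanh t}-\frac{\tanh t}4|x+y|^2\Big).
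\end{equation}
In particular,
\begin{equation}\label{ground}
e^{-tH}\varphi=e^{-3t}\varphi,\qquad
e^{-tH}1=(\cosh2t)^{-\frac32}e^{-\frac12\tanh(2t)|x|^2}\le3e^{-3t}.
\end{equation}

\subsection{Probability framework}
Write $\xi=dW/dt$, where $W$ is a cylindrical Wiener process on $L^2(\R^3)$ with filtration
$(\cf_t)$, and set $\xi^{(n)}=e^{-2^{-n}H}\xi$. From now on we work with $\phi=\la^{\frac12}X$. This
does not affect Theorem \ref{thm:main}, and we keep the notation $P_t$, $\rho$ for the rescaled
process. It is the limit of the solutions $\phi^{(n)}$ of
\begin{equation}\label{approx}
(\partial_t+H)\phi=-\phi^3+\frakc\,\phi+\la^{\frac12}\xi^{(n)},\qquad
\frakc=3\la\frakc^{\mathbf1,(n)}-9\la^2\frakc^{\mathbf2,(n)},
\end{equation}
with the time-independent counterterms of \cite[Section 3.2]{DFT2}. We denote by $\phi^u_{s,t}$ the
solution started from $u$ at time $s$, and we set $\phi^u_t=\phi^u_{0,t}$.

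Given a base time $t_0\ge0$, let $\mathcal Ig_t=\int_{t_0}^te^{-(t-r)H}g_r\,dr$. Omitting the index
$n$, we introduce the diagrams
\begin{gather*}
\Psi=\la^{\frac12}\mathcal I\xi^{(n)},\qquad a_1=\E[\Psi^2],\qquad\Xi=\Psi^2-a_1,\qquad
\Gamma=\mathcal I(\Psi^3-3a_1\Psi),\\
Y=\mathcal I\Xi,\qquad a_2=\E[\Xi Y],\qquad Q=\Xi\circ Y-a_2,\qquad
\overline\frakc=\frakc-3a_1+9a_2.
\end{gather*}
For fixed $n$, all these functions are bounded on $[t_0,t_0+1]\times\R^3$, and $\Psi$, $\Xi$ take
values in every $\cb^\beta$. So \eqref{approx} is a classical semilinear equation for $\phi-\Psi$.

\begin{proposition}[Deya--Fukuizumi--Thomann]\label{prop:known}
There exist $\kappa\ge1$ and, for each $t_0\ge0$, random variables $M^{(n)}_{t_0}\ge1$ depending only
on the noise in $[t_0,t_0+1]$, with the following properties. They converge almost surely to a
variable $M_{t_0}$, whose law does not depend on $t_0$ and has moments of all orders. Almost surely,
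with constants independent of $n,t_0,\la$:

\smallskip\noindent
$(a)$ For $t\in(t_0,t_0+1]$,
\begin{multline*}
\|\Psi_t\|_\ce+\|\Xi_t\|_{-1-\eps}+\|\Gamma_t\|_{\frac12-\eps}+\|\Psi_t\circ\Gamma_t\|_{-\eps}
+\|Q_t\|_{-\eps}\\
+(t-t_0)^{\frac9{16}}\|\overline\frakc_t\|_{L^\infty}
\lesssim(\la^{\frac12}+\la^{\frac52})M^{(n)}_{t_0}.
\end{multline*}
$(b)$ Every solution of \eqref{approx} started in $\ce$ at a time $\le t_0$ can be written as
$\Psi-\Gamma+U$ on $(t_0,t_0+1]$, with
\[
\|U_t\|_{\frac23}\lesssim(t-t_0)^{-2}\big((1+\la)M^{(n)}_{t_0}\big)^\kappa.
\]
$(c)$ As $n\to\infty$, $\Psi$ and $\Gamma$ converge in the norms of $(a)$, uniformly in $t$, and
$\phi^{(n),u}\to\phi^u$ in $\mathcal C([0,T];\ce)$ for all $u\in\ce$ and $T>0$. The limit is
continuous in $u$, has the flow property, and is a time-homogeneous Markov process.

\smallskip\noindent
$(d)$ There exist $c>0$ and $\tau_0\in\{1,\frac12,\frac13,\dots\}$ such that, if $\la\le1$ and
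$\|u\|_\ce+\la^{\frac12}M_{t_0}\le c$, then
$\|\phi^u_{t_0,t_0+\tau_0}\|_\ce\lesssim\|u\|_\ce+\la^{\frac12}M_{t_0}$.
\end{proposition}

Here $M_{t_0}$ is the quantity $M_{t_0,t_0+1}$ of \cite[Theorem 4.1]{DFT2}, computed for $\la=1$.
Its properties and item $(a)$ are Lemmas 3.1, 3.3 and Propositions 3.2, 3.4 of \cite{DFT2}, rescaled
as in Section 6.1 there. Item $(b)$ is the deterministic Theorem 4.1, combined with Lemma 3.5. Item
$(c)$ is Theorem 1.1$(ii)$, Corollary 4.3 and Section 5.1. For $(d)$, solve the equation on a fixed
short interval by Corollary 3.8. Then apply Proposition 3.7$(ii)$ with the second set of diagrams,
counterterms and unknowns equal to zero, and bound $e^{-tH}u$ by Lemma 3.11$(i)$. Since solutions are
deterministic functions of $u$ and of the diagrams, the null sets do not depend on $u$.

\begin{lemma}\label{lem:order}
If $u,v\in\ce$ and $u\le v$ as distributions, then $\phi^u_t\le\phi^v_t$ for all $t\ge0$.
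\end{lemma}

\begin{proof}
For bounded data, $\phi^{(n),v}-\phi^{(n),u}$ solves a linear heat equation with a bounded potential
in addition to $|x|^2$. It is therefore nonnegative, and we let $n\to\infty$. In general, apply this
to $e^{-rH}u\le e^{-rH}v$ and let $r\to0$, using the continuity in the initial datum.
\end{proof}

\subsection{The difference of two solutions}
Let $\phi=\Psi-\Gamma+U$ and $\phi'=\Psi-\Gamma+U'$ be two solutions of \eqref{approx} started at a
time $\le t_0$. Then $D=\phi'-\phi$ satisfies $(\partial_t+H)D=VD$, where
\begin{equation}\label{potential}
V=\frakc-\phi^2-\phi\phi'-\phi'^2=-3\Xi-9a_2+R-S,
\end{equation}
\[
R=\overline\frakc+6\Psi\Gamma-3\Psi(U+U'),\qquad
S=(U-\Gamma)^2+(U-\Gamma)(U'-\Gamma)+(U'-\Gamma)^2\ge0.
\]
For $\eta\in(0,\frac12]$, set
\[
\bM^{(n)}=\bM^{(n)}_{t_0,\eta}:=C_1\eta^{-4}\big((1+\la)M^{(n)}_{t_0}\big)^{K_1},\qquad
\ba^{(n)}:=(1\wedge\la^{\frac12})\,\bM^{(n)},
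\]
and $\varpi:=\sup_{t\in[t_0,t_0+1]}\|\Xi_t\|_{-1-\eps}$. By Proposition \ref{prop:known} and
\eqref{para}, we can fix $C_1,K_1\ge1$ so that, for $t\in[t_0+\eta,t_0+1]$,
\begin{gather}
\varpi+\varpi^2+\|Q_t\|_{-\eps}+\|R_t\|_\ce+\|\Psi_t\|_\ce+\|\Gamma_t\|_\ce+\|\Gamma_t\|_{L^\infty}
\le\ba^{(n)},\label{small}\\
\|S_t\|_{L^\infty}+\|S_t\|_\ce+\|\phi_t\|_\ce+\|U_t\|_{L^\infty}+\|U_t\|_{\frac23}
+\|D_t\|_{L^\infty}+\|D_t\|_{\frac23}\le\bM^{(n)}.\label{large}
\end{gather}
These bounds do not depend on the initial data. We write $\bM$, $\ba$ for the limits as
$n\to\infty$. By interpolation, $U$, $D$ and $S$ converge uniformly on
$[t_0+\eta,t_0+1]\times\R^3$. The bound \eqref{large} and the bounds on $\Psi,\Gamma$ pass to the
limit. The moments of $\bM$ are finite, independent of $t_0$, and bounded uniformly in $\la\le1$.

For an integer $k\ge1$, we abbreviate $\bM_k=\bM_{\frac{k-1}2,\frac12}$ and
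$\ba_k=(1\wedge\la^{\frac12})\bM_k$. These variables control the interval
$I_k=[\frac k2,\frac{k+1}2]$.

\section{Linear estimates}\label{sec:linear}

The purpose of this section is to control linear equations with a potential of the form
\eqref{potential}, uniformly in $n$. Items $(i)$ and $(ii)$ below follow the paracontrolled scheme of
\cite{MW} and \cite[Section 6.3]{DFT2}, with a short time interval playing the role of a small
coupling. Item $(iii)$ is the decay estimate needed for the coupling.

\subsection{Main estimate}
On an interval $[s,s+\tau]$, we set
\[
\tn d\tn=\sup_t\big(\|d_t\|_{L^\infty}+(t-s)^{\frac13}\|d_t\|_\si\big),\qquad
[g]=\sup_t\,(t-s)^{\frac23}\|g_t\|_\ce.
\]

\begin{proposition}\label{prop:linear}
There exist $c_0\in(0,1]$ and $C_0\ge1$, depending only on $\eps$, with the following property. Fix
$n$ and $[s,s+\tau]\subset[t_0,t_0+1]$. Let $V=-3\Xi-9a_2+\mathcal R$, where $\mathcal R$ is a
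bounded function, and assume that for $t\in(s,s+\tau]$,
\[
\varpi+\varpi^2+\|Q_t\|_{-\eps}+(t-s)^{\frac13}\|\mathcal R_t\|_\ce\le A,
\qquad\text{with }A\tau^{\frac1{16}}\le c_0.
\]
Let $f\in L^\infty$, let $g$ satisfy $\sup_t(t-s)^{\frac23}\|g_t\|_{L^\infty}<\infty$, and let $d$ be
the bounded mild solution of $(\partial_t+H)d=Vd+g$ with $d_s=f$. Then:

\smallskip\noindent
$(i)$ $\tn d\tn\le C_0(\|f\|_{L^\infty}+[g])$.

\smallskip\noindent
$(ii)$ If $g=0$, then
$\|d_t-e^{-(t-s)H}f\|_{L^\infty}\le C_0A\tau^{\frac1{16}}\|f\|_{L^\infty}$.

\smallskip\noindent
$(iii)$ If $g=0$, then $(t-s)^2\|d_t\|_{L^2}\le C_0\|f\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Translate time so that $s=0$. Write $d=\ell+d^\sharp$, with
$\ell_t=-3\int_0^te^{-(t-r)H}(d_r\prec\Xi_r)\,dr$, and set
\[
N=\tn d\tn+\sup_t\,t^{\frac23}\|d^\sharp_t\|_{1+2\eps}
+\sup_{r<t}\,r^{\frac13}\frac{\|d_t-d_r\|_{L^\infty}}{(t-r)^{1/4}}.
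\]
Since $V$ is bounded, \eqref{heat} gives
\begin{equation}\label{qualit}
\|d_t\|_\beta\le C_{V,f,g,\beta}\,t^{-\beta/2}\qquad(0<\beta<2),
\end{equation}
and in the same way $N<\infty$. All implicit constants below depend only on $\eps$.

\smallskip\noindent
\textit{Step 1: the equation for $d^\sharp$.}
Let $\widetilde Y_t=Y_t-e^{-tH}Y_0=\int_0^te^{-(t-r)H}\Xi_r\,dr$. By \eqref{heat}, both $Y$ and
$\widetilde Y$ are $O(\varpi)$ in $\cb^{1-2\eps}$, and
$\|e^{-tH}Y_0\|_{1+2\eps}\lesssim\varpi t^{-2\eps}$. Hence
\[
\widetilde Q_t:=\Xi_t\circ\widetilde Y_t-a_2(t)=Q_t-\Xi_t\circ e^{-tH}Y_0
\qquad\text{satisfies}\qquad\|\widetilde Q_t\|_{-\eps}\lesssim At^{-2\eps}.
\]
Next, $\ell=-3d\prec\widetilde Y-3\,\mathrm{com}$, where
\[
\mathrm{com}_t=\int_0^t[e^{-(t-r)H},\prec](d_r,\Xi_r)\,dr
-\int_0^t(d_t-d_r)\prec e^{-(t-r)H}\Xi_r\,dr.
\]
By \eqref{com-heat}, \eqref{para} and \eqref{heat},
\[
\|\mathrm{com}_t\|_{1+2\eps}\lesssim\varpi N\int_0^t(t-r)^{-\frac34-2\eps}r^{-\frac13}\,dr
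\lesssim\varpi Nt^{-\frac13}.
\]
We have $(\partial_t+H)d^\sharp=G+g$ and $d^\sharp_0=f$, with $G=Vd+3d\prec\Xi$. Inserting the
expression of $\ell$ into $d\circ\Xi$, we obtain
\[
G=-3d\succ\Xi-3d^\sharp\circ\Xi+9\,\mathrm{com}\circ\Xi
+9[\prec,\circ](d,\widetilde Y,\Xi)+9d\widetilde Q+\mathcal Rd.
\]
By \eqref{para} and \eqref{com-res}, the norms $\|\cdot\|_\ce$ of these six terms are bounded, up to
constants, by $N$ times
\[
\varpi t^{-\frac13},\quad\varpi t^{-\frac23},\quad\varpi^2t^{-\frac13},\quad\varpi^2t^{-\frac13},
\quad At^{-\frac13-2\eps},\quad At^{-\frac23},
\]
respectively. Thus $[G]\lesssim AN$.

\smallskip\noindent
\textit{Step 2: closing the estimate.}
For $\beta\in\{\eps,\si,1+2\eps\}$, \eqref{heat} yields
\begin{equation}\label{duhamel}
\|d^\sharp_t-e^{-tH}f\|_\beta\lesssim(AN+[g])\,t^{\frac1{12}-\frac{\beta+\eps}2},\qquad
\|\ell_t\|_\si\lesssim AN\,t^{\frac14-2\eps}.
\end{equation}
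Moreover $\|e^{-tH}f\|_\beta\lesssim t^{-\beta/2}\|f\|_{L^\infty}$. As
$\frac1{12}-\eps\ge\frac1{16}$, the first two terms of $N$ are bounded by a multiple of
\[
B:=\|f\|_{L^\infty}+[g]+A\tau^{\frac1{16}}N.
\]
For the third term, use Duhamel's formula between $r$ and $t$, together with
$q^{-\frac23}\le r^{-\frac13}(q-r)^{-\frac13}$ for $q>r$:
\begin{align*}
\|d_t-d_r\|_{L^\infty}&\lesssim(t-r)^{\frac14}\|d_r\|_\si
+(AN+[g])\int_r^t\Big((t-q)^{-\frac12-\eps}+(t-q)^{-\frac14-\eps}q^{-\frac23}\Big)dq\\
&\lesssim r^{-\frac13}\Big((t-r)^{\frac14}B+(t-r)^{\frac5{12}-\eps}(AN+[g])\Big)
\lesssim r^{-\frac13}(t-r)^{\frac14}B.
\end{align*}
Hence $N\lesssim B$. If $c_0$ is small enough, this gives $N\lesssim\|f\|_{L^\infty}+[g]$, which
proves $(i)$. Item $(ii)$ then follows from \eqref{duhamel} with $\beta=\eps$.

\smallskip\noindent
\textit{Step 3: spatial decay.}
Let $g=0$, and set $y_i=t\,x_id$ and $z=t\sum_ix_iy_i=t^2|x|^2d$. From
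$H(x_ih)=x_iHh-2\partial_ih$ we get
\begin{align*}
(\partial_t+H)y_i&=Vy_i+x_id-2t\,\partial_id,\\
(\partial_t+H)z&=Vz+\sum_i\big(2x_iy_i-4t\,\partial_iy_i\big)+6t^2d.
\end{align*}
By \eqref{qualit} with $\beta=1+2\eps$ and Lemma \ref{lem:ladder}, the functions $x_id_t$ and
$\partial_id_t$ are $O(t^{-\frac23})$ in $L^\infty$. So $y_i$ is bounded, vanishes at $t=0$, and is
the mild solution of an equation covered by $(i)$. In particular it satisfies \eqref{qualit}, and the
same reasoning applies to $z$.

By Lemma \ref{lem:ladder} again, $x_i$ and $\partial_i$ map $\cb^\si$ into
$\cb^{-\frac12+2\eps}\subset\ce$. Applying $(i)$ three times, we obtain
\[
\tn z\tn\lesssim\tn d\tn+\sum_i\tn y_i\tn\lesssim\tn d\tn\lesssim\|f\|_{L^\infty}.
\]
Therefore $t^2|d_t(x)|\lesssim(1+|x|^2)^{-1}\|f\|_{L^\infty}$. The right-hand side belongs to
$L^2(\R^3)$, which proves $(iii)$.
\end{proof}

\subsection{Consequences for the limit equation}

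\begin{corollary}\label{cor:diff}
Let $D=\phi^v-\phi^u$ with $u,v\in\ce$. Let $t_0+\eta\le s<t\le t_0+1$ and $\tau=t-s$.

\smallskip\noindent
$(i)$ If $2\bM\tau^{\frac1{16}}<c_0$, then
$\|D_t\|_{L^\infty}+\tau^{\frac13}\|D_t\|_\si\le C_0\|D_s\|_{L^\infty}$.

\smallskip\noindent
$(ii)$ If $\ba\tau^{\frac1{16}}<c_0$, then
$|D_t|\le e^{-\tau H}|D_s|+C_0\ba\tau^{\frac1{16}}\|D_s\|_{L^\infty}$.

\smallskip\noindent
$(iii)$ If $\ba\tau^{\frac1{16}}<c_0$, if $u\le v$ are bounded, and if $0\le f\le D_s$, then
\[
D_t\ge\exp\Big(-\int_s^t\|S_r\|_{L^\infty}dr\Big)
\Big(e^{-\tau H}f-C_0\ba\tau^{\frac1{16}}\|f\|_{L^\infty}\Big).
\]
\end{corollary}

\begin{proof}
We argue for large $n$ and pass to the limit by uniform convergence. Item $(i)$ is Proposition
\ref{prop:linear}$(i)$ with $\mathcal R=R-S$ and $A=2\bM^{(n)}$.

For the other items we use the sign of $S$, as in \cite{DHYZ} and \cite[Proposition 6.6]{DFT2}. Let
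$J$ and $J^+$ be the propagators from $s$ to $t$ with potentials $V$ and $V+S$. By the Feynman--Kac
formula, for bounded $h\ge0$,
\[
0\le\exp\Big(-\int_s^t\|S_r\|_{L^\infty}dr\Big)J^+h\le Jh\le J^+h.
\]
Proposition \ref{prop:linear}$(ii)$ applies to $J^+$ with $\mathcal R=R$ and $A=\ba^{(n)}$. Taking
$h=|D^{(n)}_s|$ gives $(ii)$. In case $(iii)$ we have $D^{(n)}\ge0$, and we take
$h=\min(f,D^{(n)}_s)$, which converges uniformly to $f$.
\end{proof}

\section{Uniqueness of the invariant measure at every coupling}\label{sec:coupling}

\subsection{Main result and its consequences}
The following two inequalities are the core of the paper. Observe that \eqref{harnack} is uniform in
$u$ and $v$.

\begin{theorem}\label{thm:harnack}
There exist $C,K$, depending only on $\eps$, such that the following holds. Let $\la>0$, $t_0\ge0$,
$\eta\in(0,\frac12]$, $s=t_0+\eta$ and $\bM=\bM_{t_0,\eta}$. Then for all $t\ge t_0+2\eta$, $m\ge1$,
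$u,v\in\ce$ and all Borel $F:\ce\to[0,1]$,
\begin{align}
P_tF(u)&\le\PP(\bM\ge m)+\exp\big(C\la^{-1}m^K\big)\big(P_t(F^2)(v)\big)^{\frac12},\label{harnack}\\
|P_tF(u)-P_tF(v)|&\le\PP(\bM\ge m)+C\la^{-\frac12}m^K\,
\E\|\phi^u_s-\phi^v_s\|_{L^\infty}.\label{lipschitz}
\end{align}
\end{theorem}

Before proving it, we derive items $(i)$ and $(ii)$ of Theorem \ref{thm:main}. The finiteness of
$\ga(\la)$ is postponed to Section \ref{sec:rate}, and until then we allow $\ga(\la)=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}, items $(i)$ and $(ii)$]
\textit{Mixing.} Set $\Lambda(t)=\sup_{u,v}\|P_t(u,\cdot)-P_t(v,\cdot)\|_\TV$. For probability
measures $\mu,\nu$, one has $\|\mu P_t-\nu P_t\|_\TV\le\Lambda(t)\|\mu-\nu\|_\TV$. So $\Lambda$ is
non-increasing and submultiplicative, and we can define
\begin{equation}\label{def-gamma}
\ga=\ga(\la):=-\lim_{t\to\infty}\frac1t\log\Lambda(t)=\sup_{t>0}\Big(-\frac1t\log\Lambda(t)\Big).
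\end{equation}
Apply \eqref{harnack} with $t_0=0$, $\eta=\frac12$, $t=1$ and
$m=4\E\bM\lesssim(1+\la)^{K_1}$, so that $\PP(\bM\ge m)\le\frac14$. For any Borel set $A$,
\[
P_1(u,A)\ge\tfrac12\quad\Longrightarrow\quad
P_1(v,A)\ge p_\la:=\tfrac1{16}\exp\big(-2C\la^{-1}m^K\big).
\]
Whether or not $P_1(u,A)\ge\frac12$, it follows that $P_1(u,A)-P_1(v,A)\le1-p_\la$. Hence
$\Lambda(1)\le1-p_\la$ and
\begin{equation}\label{doeblin}
\ga(\la)\ge p_\la>0.
\end{equation}
So $P_1$ is a strict contraction in total variation, and its fixed point $\rho$ is the unique
invariant measure. Since $\frac12\Lambda(t)\le\sup_u\|P_t(u,\cdot)-\rho\|_\TV\le\Lambda(t)$, the
limit in $(ii)$ follows.

\smallskip\noindent
\textit{Equivalence, continuity and support.} Fix $t>0$, and take $t_0=0$ and
$\eta=\frac12(t\wedge1)$. If $P_t(v,A)=0$, letting $m\to\infty$ in \eqref{harnack} gives
$P_t(u,A)=0$. The measures $P_t(u,\cdot)$ are thus equivalent to each other, hence to their mixture
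$\rho$.

As $v\to u$ in $\ce$, we have $\E\|\phi^u_\eta-\phi^v_\eta\|_{L^\infty}\to0$, by Proposition
\ref{prop:known}$(c)$, \eqref{large}, interpolation and dominated convergence. Letting $v\to u$ and
then $m\to\infty$ in \eqref{lipschitz} gives the continuity in total variation.

Finally, let $O\subset\ce$ be open and $u\in O$. Since $\phi^u_t\to u$ as $t\to0$, we have
$P_t(u,O)>0$ for some $t>0$. By equivalence, $\rho(O)>0$.

\smallskip\noindent
\textit{Entropy.} Let $t\ge1$, and let $q$ be the density of $P_t(u,\cdot)$ with respect to $\rho$.
Take $t_0=0$, $\eta=\frac12$ and $F=\1_{\{q>e^r\}}$ in \eqref{harnack}, and integrate in $v$ against
$\rho$. As $\rho(q>e^r)\le e^{-r}$, the choice $C\la^{-1}m^K=r/4$ shows that
$P_t(u,\{\log q>r\})$ decays faster than any power of $r$, uniformly in $u$ and $t$. Hence
$\int q(1+\log_+q)^p\,d\rho\le C_{\la,p}$ for every $p$. Since
$q\log q-q+1\le|q-1|(1+\log_+q)$, H\"older's inequality gives
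\[
\int q\log q\,d\rho\le C_{\la,p}\,\Lambda(t)^{1-\frac1p},
\]
and we take $p$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:harnack}}
Since $\bM\ge\eta^{-4}$, we may assume that $m>\eta^{-4}$. Set
\[
\tau=(C_2m^2)^{-16}\le\eta,\qquad\chi(t)=1-\Big(\frac{t-s}\tau\Big)^3,
\]
where $C_2\ge1$ is a constant fixed below. It is enough to prove both inequalities at time $s+\tau$.
Indeed, we can then apply them to $P_{t-s-\tau}F$ and use $(P_rF)^2\le P_r(F^2)$. By density in
$L^2\big(P_{s+\tau}(u,\cdot)+P_{s+\tau}(v,\cdot)\big)$, we may also assume that $F$ is Lipschitz.

\smallskip\noindent
\textit{Step 1: construction of the drift.}
Fix $n$, and write $\phi=\phi^{(n),u}$ and $f=\phi^{(n),v}_s-\phi^{(n),u}_s\in\cb^{\frac23}$. On
$[s,s+\tau]$, consider the system
\begin{equation}\label{system}
\left\{
\begin{aligned}
&(\partial_t+H)D=V[D]\,D+\chi'\,e^{-2^{-n}H}d,&&D_s=f,\\
&(\partial_t+H)d=V[D]\,d,&&d_s=f,
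\end{aligned}
\right.
\end{equation}
where $V[D]=\frakc-3\phi^2-3\phi D-D^2$. The right-hand side is locally Lipschitz on
$L^\infty\times L^\infty$. So there is a unique maximal solution, which is adapted and continuous
with values in $\cb^\si\times\cb^\si$. As long as $D$ is bounded, $d$ solves a linear equation with
bounded potential. The solution therefore exists up to the stopping time
\[
\zeta=\inf\big\{t\ge s:\ \|D_t\|_{L^\infty}+(t-s)^{\frac13}\|D_t\|_\si\ge(C_0+2)m\big\}
\wedge(s+\tau).
\]
Introduce the $\cf_s$-measurable variable
\[
L=3C_0\la^{-\frac12}\tau^{-3}\min\big(\|f\|_{L^\infty},m\big).
\]
Set $h_t=\la^{-\frac12}\chi'(t)d_t$ if $s<t<\zeta$ and this function has $L^2$ norm at most $L$. Set
$h_t=0$ otherwise. Then $h$ is progressively measurable and $\int\|h_t\|_{L^2}^2dt\le L^2$. Let
$\widetilde\phi$ be the solution of \eqref{approx} started from $v$ and driven by
$\widetilde W=W+\int_0^\cdot h_t\,dt$.

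\smallskip\noindent
\textit{Step 2: the coupling succeeds on the event $\Omega_n=\{\bM^{(n)}\le m\}$.}
On this event, $\|f\|_{L^\infty}\le m$ and $\zeta>s$. Let $R,S$ be associated with the pair
$(\phi,\phi)$ as in \eqref{potential}. Then
\[
V[D]=-3\Xi-9a_2+\mathcal R,\qquad\mathcal R=R-S-3\phi D-D^2.
\]
By \eqref{large} and \eqref{para}, for $t\in(s,\zeta]$,
\[
\|\phi_tD_t\|_\ce\lesssim\|\phi_t\|_\ce\|D_t\|_\si\lesssim m^2(t-s)^{-\frac13},\qquad
\|D_t^2\|_\ce\lesssim m^2.
\]
Together with \eqref{small} and \eqref{large}, this shows that Proposition \ref{prop:linear} applies
on $[s,\zeta]$ with $A=C_3m^2$, for a constant $C_3\ge1$ depending only on $\eps$, provided that we
take $C_2=C_3/c_0$. It gives
\begin{equation}\label{d-bounds}
\tn d\tn\le C_0m,\qquad(t-s)^2\|d_t\|_{L^2}\le C_0\|f\|_{L^\infty}.
\end{equation}
The function $e=D-\chi d$ solves an equation with the same potential:
\[
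(\partial_t+H)e=V[D]\,e+\chi'\big(e^{-2^{-n}H}-1\big)d,\qquad e_s=0.
\]
By \eqref{heat}, the forcing term is $O(\tau^{-1}2^{-n/4}m)$ in $\ce$. Hence
\begin{equation}\label{e-bound}
\tn e\tn\lesssim\tau^{-1}2^{-n/4}m.
\end{equation}
For $n$ larger than a deterministic $n_0(m)$, we get
$\tn D\tn\le\tn d\tn+\tn e\tn\le(C_0+1)m$ on $[s,\zeta]$. This forces $\zeta=s+\tau$.

Since $|\chi'(t)|=3\tau^{-3}(t-s)^2$, the second bound in \eqref{d-bounds} shows that
$h=\la^{-\frac12}\chi'd$ on the whole interval $(s,s+\tau)$. The first equation in \eqref{system}
then says that $\phi+D$ solves \eqref{approx} with noise $\xi+h$. By pathwise uniqueness,
$\widetilde\phi=\phi+D$ on $[s,s+\tau]$. Finally $\chi(s+\tau)=0$, so that
$\widetilde\phi_{s+\tau}-\phi_{s+\tau}=e_{s+\tau}$ on $\Omega_n$. By \eqref{e-bound} and the
convergence of $\bM^{(n)}$,
\begin{equation}\label{success}
\limsup_{n\to\infty}\big|\E F(\phi^{(n),u}_{s+\tau})-\E F(\widetilde\phi_{s+\tau})\big|
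\le\limsup_{n\to\infty}\PP(\Omega_n^c)\le\PP(\bM\ge m).
\end{equation}

\smallskip\noindent
\textit{Step 3: change of measure.}
Let $\mathcal Z=\exp\big(-\int\langle h,dW\rangle-\frac12\int\|h\|_{L^2}^2dt\big)$. We have the
deterministic bound $L\le L_*:=3C_0\la^{-\frac12}\tau^{-3}m$. By Girsanov's theorem, $\widetilde W$
is a cylindrical Wiener process under $\mathcal Z\,d\PP$. In particular, $\widetilde\phi$ has the law
of $\phi^{(n),v}$ under this measure. Moreover,
\[
\E[\mathcal Z^{-1}]\le e^{L_*^2},\qquad\E[\mathcal Z\mid\cf_s]=1,\qquad
\E[\mathcal Z^2\mid\cf_s]\le e^{L^2}.
\]
The last two relations imply
$\E\big[|\mathcal Z-1|\bigm|\cf_s\big]\le\min\big(2,(e^{L^2}-1)^{\frac12}\big)\le2L$. Therefore
\begin{gather*}
\E F(\widetilde\phi_{s+\tau})
\le\E[\mathcal Z^{-1}]^{\frac12}\,\E\big[\mathcal ZF^2(\widetilde\phi_{s+\tau})\big]^{\frac12}
\le e^{L_*^2/2}\,\E\big[F^2(\phi^{(n),v}_{s+\tau})\big]^{\frac12},\\
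\big|\E F(\widetilde\phi_{s+\tau})-\E F(\phi^{(n),v}_{s+\tau})\big|\le\E|\mathcal Z-1|\le2\E L.
\end{gather*}
We combine these bounds with \eqref{success} and let $n\to\infty$. By bounded convergence,
$\limsup_n\E L\le3C_0\la^{-\frac12}\tau^{-3}\E\|\phi^u_s-\phi^v_s\|_{L^\infty}$. As $\tau^{-3}$ is a
multiple of $m^{96}$, this proves \eqref{harnack} and \eqref{lipschitz}.\qed

\section{Synchronization}\label{sec:sync}

We now prove item $(iii)$ of Theorem \ref{thm:main}. Set
\[
\Theta_t=\sup_{u,v\in\ce}\|\phi^u_t-\phi^v_t\|_{L^\infty},\qquad\theta(t)=\E\Theta_t.
\]
The supremum is measurable, because $\ce$ is separable and the differences are continuous in
$(u,v)$. By \eqref{large}, $\Theta_t$ and $\sup_u\|\phi^u_t\|_\ce$ have moments of all orders,
uniformly in $t\ge\frac12$. By the flow property and the stationarity of the noise, $\theta$ is
non-increasing. In this section $\delta\in(0,1)$ is arbitrary, and constants may depend on $\la$
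unless we say otherwise.

\subsection{Synchronization controls mixing}
Apply \eqref{lipschitz} with $t_0=t-\frac12$ and $\eta=\frac12$. For all $t\ge\frac12$ and
$m,p\ge1$,
\begin{equation}\label{sync-to-mix}
\Lambda(t+\tfrac12)\le C_pm^{-p}+C\la^{-\frac12}m^K\theta(t),
\end{equation}
with constants that are uniform in $\la\le1$. Optimizing in $m$, we get
$\Lambda(t+\frac12)\le C_\delta\theta(t)^{1-\delta}$. Hence
\begin{equation}\label{half1}
\limsup_{t\to\infty}\Big(-\frac1t\log\theta(t)\Big)\le\ga.
\end{equation}

\subsection{Mixing controls synchronization}
Let $\psi(x)=(1+|x|^2)^{-3}$, so that $\psi,H\psi\in L^1$. By \eqref{heat},
$\|H^{-1}f\|_{L^\infty}\lesssim\|f\|_\ce$. So $\langle f,\psi\rangle=\int(H^{-1}f)(H\psi)$ is a
continuous linear form on $\ce$, which is the usual integral for bounded $f$.

\begin{lemma}\label{lem:two}
For $t\ge2$,
\begin{align}
\E\sup_{u,v}\big\langle|\phi^u_t-\phi^v_t|,\psi\big\rangle
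&\le C_\delta\Lambda(t-1)^{1-\delta},\label{weak}\\
\E\sup_{u,v}\|\phi^u_t-\phi^v_t\|_\si&\le C_\delta\theta(t-1)^{1-\delta}.\label{strong}
\end{align}
\end{lemma}

\begin{proof}
With base time $0$, set $u_\pm=\Psi_1-\Gamma_1\pm\bM_{0,\frac12}$. These are $\cf_1$-measurable
elements of $\ce$, since constant functions belong to $\cb^0\subset\ce$. By \eqref{large},
$u_-\le\phi^u_1\le u_+$ for every $u$. Lemma \ref{lem:order} then gives
$|\phi^u_t-\phi^v_t|\le\phi^{u_+}_{1,t}-\phi^{u_-}_{1,t}$ for all $u,v$. Conditioning on $\cf_1$, we
bound the left-hand side of \eqref{weak} by
\[
\sup_{u,v}\Big|\int\langle f,\psi\rangle\,\big(P_{t-1}(u,df)-P_{t-1}(v,df)\big)\Big|.
\]
H\"older's inequality and the uniform moments of $\|\phi^u_{t-1}\|_\ce$ yield \eqref{weak}.

For \eqref{strong}, let $m\ge1$, $\tau=(c_0/4m)^{16}$ and $\bM=\bM_{t-1,\frac12}$. On $\{\bM\le m\}$,
Corollary \ref{cor:diff}$(i)$ gives $\|\phi^u_t-\phi^v_t\|_\si\lesssim m^6\Theta_{t-\tau}$. On the
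complement we use \eqref{large}. The left-hand side of \eqref{strong} is thus at most
$Cm^6\theta(t-1)+C_pm^{-p}$ for every $p$, and we optimize in $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item $(iii)$]
For $r\in(0,1]$, Mehler's formula gives
\[
K_r(x,y)\lesssim r^{-\frac32}e^{-\frac12\tanh(r)|y|^2}\lesssim r^{-\frac92}\psi(y).
\]
Writing $f=e^{-rH}f+(1-e^{-rH})f$ and using \eqref{heat}, we deduce that
\[
\|f\|_{L^\infty}\lesssim r^{-\frac92}\langle|f|,\psi\rangle+r^{\frac14}\|f\|_\si.
\]
By Lemma \ref{lem:two}, for all $t\ge2$ and $r\in(0,1]$,
\[
\theta(t)\le C_\delta\Big(r^{-\frac92}\Lambda(t-1)^{1-\delta}
+r^{\frac14}\theta(t-1)^{1-\delta}\Big).
\]
Let $\ga_*=\liminf_t(-\frac1t\log\theta(t))\ge0$, and suppose that $\ga_*<\ga$. Pick
$\ga_1\in(\ga_*,\ga)$, set $b=\frac19(\ga_1-\ga_*)$ and take $r=e^{-bt}$. We obtain
\[
\ga_*\ge\min\Big((1-\delta)\ga_1-\tfrac92b,\ (1-\delta)\ga_*+\tfrac14b\Big).
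\]
For small $\delta$, both terms on the right exceed $\ga_*$, a contradiction. So $\ga_*\ge\ga$. With
\eqref{half1}, this proves that $\frac1t\log\theta(t)\to-\ga$.

By the Borel--Cantelli lemma, $\limsup_k\frac2k\log\Theta_{k/2}\le-\ga$ almost surely. Iterating
Corollary \ref{cor:diff}$(i)$ over $O(\bM_k^{16})$ subintervals gives
\[
\sup_{t\in I_k}\Theta_t\le\exp(C\bM_k^{16})\,\Theta_{k/2}.
\]
The variables $\bM_k^{16}$ are identically distributed and integrable, so $\bM_k^{16}/k\to0$ almost
surely. Consequently,
\begin{equation}\label{as}
\limsup_{t\to\infty}\frac1t\log\Theta_t\le-\ga\qquad\text{almost surely}.
\end{equation}
\end{proof}

\section{Bounds on the rate}\label{sec:rate}

It remains to prove item $(iv)$ of Theorem \ref{thm:main}. In this section, constants do not depend
on $\la$.

\subsection{Lower bounds}

\begin{lemma}\label{lem:small}
For $\la$ small enough, all integers $N\ge2$ and all $p\ge1$,
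\begin{equation}\label{theta-small}
\theta(N/2)\le Ce^{-3N/2}\big(1+C\la^{\frac14}\big)^N+C_pN\la^p.
\end{equation}
Moreover, $\liminf_{\la\to0}\ga(\la)\ge3$.
\end{lemma}

\begin{proof}
Set $\|f\|_*=\sup_{t\ge0}e^{3t}\big\|e^{-tH}|f|\big\|_{L^\infty}$. This norm is monotone in $|f|$
and, by \eqref{ground},
\[
\|f\|_{L^\infty}\le\|f\|_*\le3\|f\|_{L^\infty},\qquad\|e^{-tH}f\|_*\le e^{-3t}\|f\|_*.
\]
Consider the event on which $\bM_k\le\la^{-\frac14}$ for all $1\le k<N$. There
$\ba_k\le\la^{\frac14}<c_0$, so Corollary \ref{cor:diff}$(ii)$ gives, for any difference $D$ of two
solutions,
\[
\|D_{(k+1)/2}\|_*\le\big(e^{-\frac32}+3C_0\la^{\frac14}\big)\|D_{k/2}\|_*.
\]
Hence $\Theta_{N/2}\le3\bM_1(e^{-\frac32}+3C_0\la^{\frac14})^{N-1}$ on this event. Its complement has
probability at most $C_pN\la^{2p}$, and \eqref{theta-small} follows from the Cauchy--Schwarz
inequality.

Now fix $j\ge1$. Take $N=\lceil2j\log(1/\la)\rceil$, and use \eqref{sync-to-mix} with
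$m=\la^{-1/(2K)}$ and $p$ large. We get $\Lambda(\frac{N+1}2)\le C_j\la^{3j-1}$ for small $\la$. By
the second formula in \eqref{def-gamma}, $\liminf_{\la\to0}\ga(\la)\ge3-\frac1j$. Let $j\to\infty$.
\end{proof}

Thus $\ga(\la)\ge1$ for $\la$ below some $\la_0>0$. For $\la\ge\la_0$, \eqref{doeblin} gives
$\ga(\la)\ge\exp(-C(1+\la)^{KK_1})$. This proves the first inequality in item $(iv)$.

\subsection{Upper bounds}
From now on $D=\phi^1-\phi^0\ge0$ is the difference of the solutions started from the constant
functions $1$ and $0$. We write $B_\varrho=B(0,\varrho)$. The spreading argument in the next proof is
classical; see \cite{Mue,CFG}.

\begin{lemma}\label{lem:positive}
Let $\varrho\ge1$. Almost surely, $\inf_{B_\varrho}D_1>0$, and for every $k\ge2$,
\begin{equation}\label{crude}
\inf_{B_\varrho}D_{(k+1)/2}\ge\exp\big(-C_\varrho\bM_k^{16}\big)\inf_{B_\varrho}D_{k/2}.
\end{equation}
\end{lemma}

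\begin{proof}
Consider a ball $B(x_0,r)$. If $\sqrt\tau\le r$, each point of $B(x_0,r+\sqrt\tau)$ lies within
$2\sqrt\tau$ of the centre of a ball of radius $\sqrt\tau$ contained in $B(x_0,r)$. If also
$\tau(|x_0|+r+1)^2\le1$, Mehler's formula gives
\[
e^{-\tau H}\1_{B(x_0,r)}\ge2c_*\quad\text{on }B(x_0,r+\sqrt\tau),
\]
for a universal constant $c_*>0$. Suppose further that $[s,s+\tau]\subset[t_0+\eta,t_0+1]$ and
$\tau\le c\,\bM^{-16}$, with $c$ a small constant. Then Corollary \ref{cor:diff}$(iii)$ and
\eqref{large} yield
\begin{equation}\label{spread}
\inf_{B(x_0,r+\sqrt\tau)}D_{s+\tau}\ge e^{-1}c_*\inf_{B(x_0,r)}D_s.
\end{equation}
Cutting $I_k$ into $O_\varrho(\bM_k^{16})$ equal pieces, we obtain \eqref{crude}.

Since $D_t\to1$ in $\ce$ as $t\to0$, there is a random $\eta\in(0,\frac12]$ with $D_\eta\ne0$. The
function $D_\eta$ is continuous and nonnegative, so it has a positive lower bound on some ball
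$B(x_0,r)$. Apply \eqref{spread} with $t_0=0$ and $\tau=(1-\eta)/j$, a total of $j$ times. We enlarge
the radius until the ball contains $B_\varrho$, and keep it fixed afterwards. This is possible for
large $j$ because $j\sqrt\tau\to\infty$. Hence $\inf_{B_\varrho}D_1>0$.
\end{proof}

For $k\ge2$, set $\kappa_k=\inf_{B_\varrho}(D_{k/2}/\varphi)>0$ and
$\omega_k=\log_+(\kappa_k/\kappa_{k+1})$. Since $\varphi(0)=1$,
\[
\Theta_{N/2}\ge\kappa_N\ge\kappa_2\exp\Big(-\sum_{k=2}^{N-1}\omega_k\Big).
\]
By \eqref{as}, $\liminf_N\frac1N\sum_{k=2}^{N-1}\omega_k\ge\ga/2$ almost surely. Fatou's lemma gives
\begin{equation}\label{fatou}
\ga(\la)\le2\limsup_{k\to\infty}\E\omega_k.
\end{equation}
By \eqref{crude}, $\omega_k\le C_\varrho\bM_k^{16}$. Taking $\varrho=1$, we obtain
$\ga(\la)\le C(1+\la)^{16K_1}$. This is the second inequality in item $(iv)$, and it shows that
$\ga(\la)$ is finite.

\subsection{The small-coupling limit}
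We still have to show that $\limsup_{\la\to0}\ga(\la)\le3$. The point is that the damping term $S$
becomes negligible. On $I_k$, it is computed for the pair $(\phi^0,\phi^1)$ with base time
$\frac{k-1}2$.

\begin{lemma}\label{lem:S}
One has $\displaystyle\lim_{\la\to0}\,\limsup_{k\to\infty}\,
\E\int_{I_k}\|S_t\|_{L^\infty}\,dt=0$.
\end{lemma}

\begin{proof}
Let $\la\le1$ and $t\in I_k$. By interpolation, \eqref{small} and \eqref{large},
\[
\|U_t\|_{L^\infty}^2\lesssim\|U_t\|_{\frac23}\|U_t\|_\ce\le\bM_k\big(\|\phi_t\|_\ce+\ba_k\big),
\qquad\|\Gamma_t\|_{L^\infty}^2\le\ba_k^2.
\]
Since $\|\phi_t\|_\ce\le\bM_k$, the Cauchy--Schwarz inequality gives
\[
\E\|S_t\|_{L^\infty}\lesssim\la^{\frac12}+\sup_u\big(\E\|\phi^u_t\|_\ce\big)^{\frac12}.
\]
Fix an integer $T\ge1$. For $t\ge T$, we compare $\phi^u_t$ with $\phi^0_{t-T,t}$ and get
\[
\E\|\phi^u_t\|_\ce\lesssim\E\|\phi^0_T\|_\ce+\theta(T).
\]
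Iterating Proposition \ref{prop:known}$(d)$ a total of $T/\tau_0$ times shows that $\phi^0_T\to0$
almost surely as $\la\to0$. By the uniform moment bounds, the first term tends to $0$. By
\eqref{theta-small}, $\limsup_{\la\to0}\theta(T)\le Ce^{-3T}$. It remains to let $T\to\infty$.
\end{proof}

Let $\varrho\ge3$ and $f=\varphi\1_{B_\varrho}$. We have $\varphi-f\le e^{-\varrho^2/2}$ and
$\tanh1>\frac12$. So \eqref{ground} gives, on $B_\varrho$,
\[
e^{-H/2}f\ge e^{-\frac32}\varphi-e^{-\frac{\varrho^2}2}e^{-\frac12\tanh(1)|x|^2}
\ge\big(e^{-\frac32}-e^{-\frac{\varrho^2}4}\big)\varphi.
\]
On the event $\{\bM_k\le\la^{-\frac14}\}$, apply Corollary \ref{cor:diff}$(iii)$ on $I_k$ to the
function $\kappa_kf\le D_{k/2}$. Since $1\le e^{\varrho^2/2}\varphi$ on $B_\varrho$, we obtain, for
$\la$ small enough depending on $\varrho$,
\[
\omega_k\le\int_{I_k}\|S_t\|_{L^\infty}\,dt
-\log\Big(e^{-\frac32}-e^{-\frac{\varrho^2}4}-C_0\la^{\frac14}e^{\frac{\varrho^2}2}\Big).
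\]
The complementary event contributes at most
$C_\varrho\E\big[\bM_k^{16}\1_{\{\bM_k>\la^{-1/4}\}}\big]$ to $\E\omega_k$. This quantity does not
depend on $k$ and vanishes as $\la\to0$. By \eqref{fatou} and Lemma \ref{lem:S},
\[
\limsup_{\la\to0}\ga(\la)\le-2\log\big(e^{-\frac32}-e^{-\frac{\varrho^2}4}\big).
\]
The right-hand side tends to $3$ as $\varrho\to\infty$. In view of Lemma \ref{lem:small}, the proof
of Theorem \ref{thm:main} is complete.\qed

\subsection{Other trap frequencies}

\begin{proof}[Proof of Corollary \ref{cor:alpha}]
Let $\la=\alpha^{-\frac12}$. The change of variables of \cite[Lemmas 6.15 and 6.16]{DFT2} is valid
for every $\alpha>0$. It shows that $t\mapsto\mathcal S_\alpha X^{(n),u}_{\alpha t}$ solves the
regularized equation for $H_\alpha$ with unit coupling and initial datum $\mathcal S_\alpha u$,
driven by a rescaled white noise. The limit dynamics on $\mathcal S_\alpha\ce$ is thus the image of
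\eqref{eq:main} under a linear isomorphism and the time change $t\mapsto\alpha t$. This isomorphism
preserves total variation and relative entropy, and it multiplies $L^\infty$ norms by a constant. So
Theorem \ref{thm:main} applies.
\end{proof}

\appendix
\section{Functional inequalities}

The following facts are taken from \cite[Appendix A]{DFT2} and \cite[Section 13]{DFT1}. For
$\beta>0$, one has $\|f\|_0\lesssim\|f\|_{L^\infty}\lesssim\|f\|_\beta$, and the norms
$\|\cdot\|_\beta$ interpolate. For $t>0$,
\begin{equation}\label{heat}
\begin{aligned}
\|e^{-tH}f\|_\alpha&\lesssim t^{-\frac{\alpha-\beta}2}e^{-\frac{3t}2}\|f\|_\beta
&&(\alpha\ge\beta),\\
\|(1-e^{-tH})f\|_\alpha&\lesssim t^{\frac{\beta-\alpha}2}\|f\|_\beta&&(0\le\beta-\alpha\le2).
\end{aligned}
\end{equation}
The paraproducts satisfy
\begin{equation}\label{para}
\begin{aligned}
\|f\prec g\|_\beta&\lesssim\|f\|_{L^\infty}\|g\|_\beta,\\
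\|f\prec g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha<0),\\
\|f\circ g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha+\beta>0),\\
\|fg\|_\alpha&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha<0<\alpha+\beta).
\end{aligned}
\end{equation}
Define the commutators
\begin{gather*}
[\prec,\circ](f,g,h)=(f\prec g)\circ h-f(g\circ h),\\
[e^{-tH},\prec](f,g)=e^{-tH}(f\prec g)-f\prec e^{-tH}g.
\end{gather*}
We use \cite[Proposition 13.25 and Lemma 13.26]{DFT1} only with the exponents that appear in the
proofs of \cite[Lemmas 3.12 and 6.11]{DFT2}. Namely, for $0<t\le1$,
\begin{align}
\|[\prec,\circ](f,g,h)\|_\eps&\lesssim\|f\|_{\frac12-\eps}\|g\|_{1-2\eps}\|h\|_{-1-\eps},
\label{com-res}\\
\|[e^{-tH},\prec](f,g)\|_{1+2\eps}&\lesssim t^{-\frac34-\eps}\|f\|_\si\|g\|_{-1-\eps}.
\label{com-heat}
\end{align}
The last lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:ladder}
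For every $\beta\in\R$, one has
$\|x_if\|_{\beta-1}+\|\partial_if\|_{\beta-1}\lesssim\|f\|_\beta$.
\end{lemma}

\begin{proof}
Let $a=x_i\pm\partial_i$. Since $aH=(H\pm2)a$, we have $\delta_ja\delta_k=0$ whenever $|j-k|$ exceeds
a fixed constant. It is thus enough to show that
$\|a\delta_kf\|_{L^\infty}\lesssim2^{k(1-\beta)}\|f\|_\beta$.

By \eqref{mehler}, $\|ae^{-rH}g\|_{L^\infty}\lesssim r^{-\frac12}\|g\|_{L^\infty}$ for $r\le1$.
Dividing the second bound in \eqref{heat} by $t$ and letting $t\to0$ gives
$\|Hf\|_{\beta-2}\lesssim\|f\|_\beta$. Now apply $a$ to the identity
\[
\delta_kf=e^{-tH}\delta_kf+\int_0^te^{-rH}\delta_kHf\,dr,\qquad t=4^{-k}.
\]
Both terms are bounded in $L^\infty$ by a multiple of $2^{k(1-\beta)}\|f\|_\beta$.
\end{proof}

\end{document}
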